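\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\tc}{\mathsf{TC}}
\newcommand{\etc}{\mathsf{ETC}}
\newcommand{\gc}{\mathsf{GC}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Energy-efficient motion planning]{Parametrized topological complexity of energy-efficient collision-free motion planning}
\author{Claude}
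\date{Autonomous unpublished manuscript}

\begin{abstract}
A motion planner for $n$ points in $\R^d$, which must avoid each other and $m$ point obstacles whose positions are part of the input, needs about $2n+m$ continuous rules in every dimension $d\ge 2$. This count ignores the cost of the motions. We determine the number of rules needed when every motion must use nearly the least possible energy. In the plane the number doubles: it is $4n+2m+O(1)$ for $m\le (n-8)^2/16$. For $d\ge3$ it is $\min\{\frac{d}{d-1}(2n+m),\,\frac{2(d-1)}{d-2}n+m\}+O(1)$ for all $n$ and $m$. For $m=O(n)$, the planar doubling is forced, up to any prescribed relative error, by an energy tolerance independent of the number of robots. We also show that the geodesic complexity of the space of $n\ge7$ hard discs exceeds its topological complexity by at least $2n-12$.
\end{abstract}

\keywords{parametrized topological complexity, geodesic complexity, collision-free motion, energy}
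\subjclass[2020]{55M30, 55R80, 52C35, 70Q05}

\maketitle

\section{Introduction}\label{sec:intro}

This paper measures the topological price that a team of robots pays for moving economically.

Farber's topological complexity \cite{Fa} counts the continuous rules that any motion planner for a mechanical system must contain, much as Smale \cite{Sm} counted the branchings of root-finding algorithms. Cohen, Farber and Weinberger \cite{CFW1,CFW2} made the surroundings of the system part of the input, and computed the resulting invariant for robots moving among obstacles. In the introduction to \cite{CFW2} they name energy among the quantities that a more realistic theory should account for. We carry this out for their collision-free problem.

The usual invariant does not distinguish good motions from bad ones. For instance, the planners of Farber and Weinberger \cite{FW}, which have the least possible number of rules, sort the robots and obstacles by their projections to a line. They then exchange neighbors in this order, however far apart those neighbors are. It is natural to ask whether such detours are needed to keep the number of rules down.

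Consider two robots in the plane whose straight paths bring them to the same point at the same time. An economical planner can afford only a small correction, so it has to decide which robot passes in front. If the input is shifted somewhat to one side or the other, the decision is made for it. The planner therefore has a discontinuity near the given input. When many such encounters can be varied independently, each of them costs a rule. We shall see that this mechanism accounts for essentially all of the complexity, and that it costs far more than the topology of the configuration space does.

\subsection*{Efficient motion planning}
B\l aszczyk and Carrasquel-Vera \cite{BC} studied planners of least \emph{average} length on a closed Riemannian manifold, and showed that they need at most one extra rule. Recio-Mitter \cite{RM} introduced the geodesic complexity $\gc(X)$, for which \emph{every} motion must be a shortest path, and showed by examples that it can exceed $\tc(X)$. His lower bounds, and those of Mescher and Stegemeyer \cite{MS}, come from the way in which strata of the cut locus meet. This is the idea closest to the one used here.

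Shortest motions of two robots were analyzed by Davis \cite{Da1} and by Davis, Harrison and Recio-Mitter \cite{DHR}, who found that $\gc=\tc$ in the cases they treated. Davis \cite{Da2} also adapted the theory to spaces, such as configuration spaces of points, in which shortest paths need not exist. We know of no earlier determination, even asymptotic, of the complexity of near-optimal planning for a growing number of robots.

\subsection*{Efficient parametrized topological complexity}
An input consists of the positions of $m$ point obstacles in $\R^d$, together with initial and terminal configurations $x,y\in(\R^d)^n$ of $n$ point robots. The energy of a motion $\gamma\colon[0,1]\to(\R^d)^n$ is $\int|\dot\gamma|^2$. Its infimum over collision-free motions from $x$ to $y$ is $|x-y|^2$. Call a motion $\eps$-\emph{efficient} if its energy is at most $(1+\eps)|x-y|^2$.

Let $\tc^\eps_d(n,m)$ be one less than the least number of continuous rules in a planner all of whose motions are collision-free and $\eps$-efficient. Let $\etc_d(n,m)$ be the value that this number takes for all sufficiently small $\eps>0$.

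Without the energy constraint one obtains the parametrized topological complexity of the Fadell--Neuwirth bundle. For $m\ge1$ this is $2n+m-2$ if $d$ is even \cite{CFW2}, and $2n+m-1$ if $d$ is odd \cite{CFW1}. For $m=0$ and $n\ge2$ it is $2n-3$ and $2n-2$ respectively \cite{FY,FG}.

\subsection*{Economical collision-free motion}
Our main result is Theorem \ref{thm:main}. It contains the following.

\begin{thm*}
In the plane, if $n\ge6$ and $0\le m\le (n-8)^2/16$, then
\[
4n+2m-15\le \etc_2(n,m)\le 4n+2m-2 .
\]
In each dimension $d\ge3$, for all $n\ge1$ and $m\ge0$,
\[
\etc_d(n,m)=\min\Bigl\{\frac{d}{d-1}(2n+m),\ \frac{2(d-1)}{d-2}\,n+m\Bigr\}+O(1),
\]
where the implied constant depends only on $d$.
\end{thm*}

Efficiency thus doubles the complexity in the plane. In three-dimensional space it multiplies the complexity by $3/2$ as long as $m\le 2n$, and beyond that point the complexity is $4n+m+O(1)$. For planar problems with more obstacles than the theorem allows, we show that the complexity is $m+\min\{m,\binom n2\}+O(n)$.

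One might suspect that the effect appears only when $\eps$ shrinks as $n$ grows, since the energy budget is shared by all the robots and can be spent on a few of them. In the plane this is not so. By Theorem \ref{thm:fixed}, for every $\delta>0$ there is a fixed $\eps>0$ with
\[
\tc^\eps_2(n,0)\ge(4-\delta)n\quad\text{for all large $n$,}
\]
whereas $\tc_2^\eps(n,0)\le 2n-2$ for every $\eps>1$. There is therefore a real trade-off between energy and the number of rules. Our lower bounds also apply to the geodesic complexity of hard balls, see Corollary \ref{cor:gc}.

We do not determine the additive constants exactly, and we do not know whether the result for a fixed tolerance has an analog for $d\ge3$.

\section{Efficient parametrized topological complexity}\label{sec:def}

In this section we set up the invariant and prove a general lower bound. Fix $d\ge2$, $n\ge1$ and $m\ge0$, and write $I=[0,1]$. Let
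\[
E=\Conf(\R^d,m+n)\longrightarrow B=\Conf(\R^d,m)
\]
be the Fadell--Neuwirth bundle, and put $\cT=E\times_BE$. A point $\tau\in\cT$ is called a \emph{task}. It consists of the positions of the obstacles and of two configurations $x,y\in(\R^d)^n$ of the robots.

Robots and obstacles are both called \emph{bodies}. We regard an obstacle as a body $j$ with $x_j=y_j$ which is not allowed to move. A \emph{motion} for $\tau$ is a path $\gamma\colon I\to(\R^d)^n$ from $x$ to $y$ along which no two bodies meet. The \emph{straight path} $\ell_\tau(t)=(1-t)x+ty$ need not be a motion.

The energy of $\gamma$ is $\cE(\gamma)=\int_0^1|\dot\gamma|^2\,dt$, taken to be infinite if $\gamma$ is not absolutely continuous. Since $\gamma-\ell_\tau$ vanishes at both ends of $I$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dev}
4\,\|\gamma-\ell_\tau\|_\infty^2\le\int_0^1|\dot\gamma-\dot\ell_\tau|^2\,dt=\cE(\gamma)-|x-y|^2 .
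\end{equation}
The same holds for any subset of the robots, and the right-hand side is additive over disjoint subsets.

\begin{definition}
A \emph{rule} on $A\subset\cT$ is a map, continuous for the uniform topology on paths, which assigns a motion to each task in $A$. It is $\eps$-\emph{efficient} if all of its motions satisfy $\cE(\gamma)\le(1+\eps)|x-y|^2$. We let $\tc_d^\eps(n,m)$ be the least $k$ such that $\cT$ is a union of $k+1$ locally closed sets, each carrying an $\eps$-efficient rule, and we put
\[
\etc_d(n,m)=\sup_{\eps>0}\tc_d^\eps(n,m).
\]
\end{definition}

Locally closed sets are the natural domains for the branches of an algorithm. Our estimates would be the same if open sets were used instead. The following standard fact is proved in the Appendix.

\begin{prop}\label{prop:extend}
A rule on a locally closed set $A\subset\cT$ extends to a rule on an open neighborhood of $A$. If its motions satisfy a condition that is open in the pair (task, path), then the extension can be chosen to satisfy this condition too.
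\end{prop}

In particular, dropping the energy constraint gives back the parametrized topological complexity $\tc[E\to B]$ of \cite{CFW1}.

A \emph{collision} of a task is a pair $e=(i,j)$ of bodies that meet along the straight path. They meet at a unique time $t_e\in(0,1)$, with relative velocity $w_e\ne0$. We identify a tangent vector to $\cT$ with the collection of affine functions $\xi_i(t)=(1-t)\,\delta x_i+t\,\delta y_i$, one for each body. These functions are arbitrary for robots and constant for obstacles.

\begin{definition}
A set $C$ of collisions of a task is \emph{independent} if the linear map
\begin{equation}\label{eq:lin}
\xi\longmapsto\bigl(\xi_i(t_e)-\xi_j(t_e)\bigr)_{e=(i,j)\in C}\in\bigoplus_{e\in C}\R^d/\R w_e
\end{equation}
is surjective. The task may have other collisions as well. Let $N_d(n,m)$ be the largest size of an independent set of collisions of any task.
\end{definition}

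Let $C$ be independent at a task $\tau_0$, and put $H_e=w_e^\perp$. For $\tau$ near $\tau_0$, the relative position of the pair $e$ along the straight path crosses $H_e$ transversally, at a point $h_e(\tau)\in H_e$. The differential of $(h_e)_{e\in C}$ at $\tau_0$ is the map \eqref{eq:lin}, so $(h_e)$ is a submersion there. Hence there are closed balls $D_e\subset H_e$ about the origin, of some radius $r>0$, and a continuous family of tasks
\begin{equation}\label{eq:family}
\tau(f),\quad f\in X=\prod_{e\in C}D_e,\qquad\text{with}\quad h_e(\tau(f))=f_e .
\end{equation}
If $r$ is small, the relative position of $e$ along the straight path of $\tau(f)$ has the form
\begin{equation}\label{eq:Z}
Z_e(f,t)=f_e+(t-t_e(f))\,w_e(f),\qquad 0<t_e(f)<1,\quad \langle w_e(f),w_e\rangle>0 .
\end{equation}

\begin{prop}\label{prop:lower}
For all sufficiently small $\eps>0$, the compact set $\tau(X)$ cannot be covered by $|C|$ locally closed sets carrying $\eps$-efficient rules. Consequently,
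\[
\etc_d(n,m)\ge N_d(n,m).
\]
\end{prop}

\begin{proof}
We use cohomology with coefficients in $\Z/2$. Let $A_e=\{f\in X: |f_e|>r/2\}$. Let $u_e\in H^{d-1}(X,A_e)$ be the pullback, under $f\mapsto f_e$, of the generator of $H^{d-1}(H_e,H_e\smallsetminus0)$. By the K\"unneth formula,
\begin{equation}\label{eq:cup}
\prod_{e\in C}u_e\neq0\quad\text{in}\quad H^*\Bigl(X,\bigcup_eA_e\Bigr).
\end{equation}

By \eqref{eq:Z}, $Z_e$ vanishes only where $f_e=0$ and $t=t_e(f)$. So it is a map of pairs
\[
Z_e\colon (X,A_e)\times(I,\partial I)\longrightarrow(\R^d,\R^d\smallsetminus0).
\]
Deforming $t_e(f)$ and $w_e(f)$ linearly to $t_e$ and $w_e$ gives a homotopy of pairs to the product map $f_e+(t-t_e)w_e$. Therefore $Z_e$ pulls the generator of $H^d(\R^d,\R^d\smallsetminus0)$ back to $u_e\times\iota$, where $\iota$ generates $H^1(I,\partial I)$.

By compactness, there is $\rho>0$ such that $|Z_e|>2\rho$ on $A_e\times I$ for every $e$. By \eqref{eq:dev}, if $\eps$ is small, then every $\eps$-efficient motion for a task in $\tau(X)$ satisfies $\|\gamma-\ell_\tau\|_\infty<\rho$.

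Suppose that $|C|$ efficient rules suffice, and index them by $C$. Proposition \ref{prop:extend} yields an open cover $\{U_e\}_{e\in C}$ of $X$ and, over each $U_e$, a continuous family of motions satisfying the same strict inequality. Let $\widetilde Z_e\colon U_e\times I\to\R^d\smallsetminus0$ be the relative position of the pair $e$ in the family over $U_e$. It agrees with $Z_e$ on $U_e\times\partial I$, and differs from it by less than $2\rho$ everywhere. The linear homotopy from $Z_e$ to $\widetilde Z_e$ is thus a homotopy of maps of pairs on $(U_e,U_e\cap A_e)\times(I,\partial I)$.

Since $\widetilde Z_e$ misses the origin, $u_e\times\iota$ vanishes on this pair. Hence $u_e$ vanishes in
\[
H^{d-1}(U_e,U_e\cap A_e)\cong H^{d-1}(U_e\cup A_e,A_e),
\]
and so it lifts to $H^{d-1}(X,U_e\cup A_e)$. The product of these lifts lies in $H^*(X,X)=0$, which contradicts \eqref{eq:cup}.
\end{proof}

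\section{Configurations of world lines}\label{sec:lines}

We now construct tasks with many independent collisions. A body in uniform motion is described by its \emph{world line} in $\R^d\times\R$, the last coordinate being time. For an obstacle, this line is parallel to the time axis. Two distinct world lines meet at most once. So any finite set of distinct world lines defines a task: take a time interval containing all the meeting times in its interior, and rescale it to $I$. Independence does not depend on the interval chosen.

We always verify independence by showing that \eqref{eq:lin} is block triangular with surjective diagonal blocks. Note that the values of $\xi_i$ at any two distinct times may serve as the coordinates belonging to a robot $i$.

The basic block is the following, of a kind familiar from Whiteley's theory of parallel drawings \cite{Wh}. For the connection between incidences of lines in space and rigidity, see also Raz \cite{Ra}.

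\begin{lemma}\label{lem:chain}
Suppose that bodies $0,1,\dots,d$ meet at one point at a time $t$, and that their velocities $v_0,\dots,v_d$ are affinely independent. Then the components of \eqref{eq:lin} for the $d$ collisions $(a-1,a)$, $1\le a\le d$, form an isomorphism in the variables $\xi_1(t),\dots,\xi_{d-1}(t)$.
\end{lemma}

\begin{proof}
The source and the target both have dimension $d(d-1)$. Suppose that $\xi_0(t)=\xi_d(t)=0$ and that $\xi_a(t)-\xi_{a-1}(t)=\mu_a(v_a-v_{a-1})$ for all $a$. Summing gives $\sum_a\mu_a(v_a-v_{a-1})=0$. So all the $\mu_a$ vanish, and hence so do all the $\xi_a(t)$.
\end{proof}

We also use three simple observations.
\begin{enumerate}
\item[(O1)] Placing two tasks far apart shows that $N_d$ is superadditive in $(n,m)$. Adding distant bodies shows that it is nondecreasing in each variable.
\item[(O2)] A new obstacle on the path of a moving robot adds one independent collision, since its displacement is a new variable. Hence $N_d(n,m+1)\ge N_d(n,m)+1$.
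\item[(O3)] If $d=2$, a new obstacle at a transversal crossing of the paths of two robots adds two independent collisions.
\end{enumerate}

\begin{prop}\label{prop:plane}
For all $n\ge1$ and $m\ge0$, we have $N_2(n,m)\ge m+\min\{m,\binom n2\}$. If $n\ge6$ and $m\le(n-8)^2/16$, then $N_2(n,m)\ge4n+2m-15$.
\end{prop}

\begin{proof}
For the first assertion, let the robots travel along $n$ lines in general position. Put obstacles at as many crossings as possible and the remaining ones on a single path, and apply (O3) and (O2).

For the second, we build a sequence of distinct lines in $\R\mathrm P^3$. Begin with three lines $a_1,a_2,a_3$ from one ruling of a smooth ruled quadric and three lines $b_1,b_2,b_3$ from the other ruling. Put $p_{ij}=a_i\cap b_j$.

Call a new line \emph{admissible} if it contains two distinct points, each of which lies on two earlier lines whose plane does not contain the new line. Call a point a \emph{joint} if it lies on three non-coplanar lines already chosen. A new line through a joint lies in at most one of the three planes that these lines span. So every new line through two joints is admissible.

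The plane spanned by $a_i$ and $b_j$ meets the quadric exactly in $a_i\cup b_j$. Therefore the three lines $p_{22}p_{33}$, $p_{12}p_{31}$ and $p_{13}p_{21}$ are admissible, and we add them. The six points named are now joints. Let $\Pi$ be the plane spanned by $a_1$ and $b_1$. The joints $J=p_{22}$ and $J'=p_{33}$ lie outside $\Pi$. The other four lie in $\Pi$, and no three of them are collinear. Let $\mathcal P$ be the set of these four points.

Now repeat the following step. Choose a point $P\in\Pi\smallsetminus\mathcal P$ which is the intersection of two distinct lines, each joining two points of $\mathcal P$. Such a point exists, because four points in general position generate under this operation the infinite set of points with rational coordinates (the M\"obius net). Add these two lines, then $JP$, then $J'P$, omitting any line already present. Each added line is admissible, and $P$ becomes a joint. Adjoin $P$ to $\mathcal P$.

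Each step adds at most four lines, and the lines $JP$ are distinct for distinct $P$. So the sequence of lines is infinite, and we keep its first $n$ members. If $n\ge9$, at least $\lfloor(n-9)/4\rfloor$ steps have been completed. Counting $a_2$ and $b_2$, and discarding $JJ'$, we find at least
\[
\lfloor(n-9)/4\rfloor+1\ge(n-8)/4
\]
lines through $J$ other than $JJ'$. The same holds for $J'$.

Choose the plane at infinity and the coordinates on $\R^2\times\R$ generically. Our lines then become world lines of robots, all their intersection points are finite, and their projections to $\R^2$ are distinct, pairwise nonparallel lines.

The nine collisions $(a_i,b_j)$ are independent. Indeed, fix $j$. In the variables of $b_j$, the three components of \eqref{eq:lin} have the form $\langle\nu_i,\xi(t_i)\rangle$ for $i=1,2,3$. Since the $a_i$ are pairwise skew, the times $t_i$ are distinct and the vectors $\nu_i$ are pairwise nonparallel. A linear relation with coefficients $c_i$ gives $\sum c_i\nu_i=\sum c_it_i\nu_i=0$. Hence $\sum_{i\le2}c_i(t_i-t_3)\nu_i=0$, and all the $c_i$ vanish.

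Three concurrent world lines are non-coplanar exactly when their velocities are affinely independent. So Lemma \ref{lem:chain}, applied at each of the two points of an admissible line, shows that this line adds four independent collisions. This gives $9+4(n-6)=4n-15$ independent collisions in all.

If $m>0$, then $n\ge9$, and the projections of the two pencils at $J$ and $J'$ cross in at least $(n-8)^2/16$ distinct points. Placing the obstacles at such points adds $2m$ independent collisions, by (O3).
\end{proof}

In higher dimensions two general lines do not meet, and the meetings have to be arranged. We do this with a periodic stream of robots. From now on, the constants in $O(1)$ depend only on $d$.

\begin{prop}\label{prop:space}
For $d\ge3$,
\[
N_d(n,0)\ge\frac{2d}{d-1}\,n-O(1)\quad\text{and}\quad
N_d(n,m)\ge d\,\min\Bigl\{m,\frac{2n}{d-2}\Bigr\}-O(1).
\]
\end{prop}

\begin{proof}
Put $p=d-1$ for the first assertion and $p=d-2$ for the second. Let $D=p+2$ and $\Lambda=\{0,1,\dots,4D-1\}^D$. Write $e_1,\dots,e_D$ for the standard basis of $\Z^D$.

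\emph{Dominoes.} Say that the direction $i\in\{1,\dots,D\}$ is \emph{active} at $c\in\Lambda$ if
\[
i-\sum_{l}\lfloor c_l/2\rfloor\not\equiv0,1\pmod D .
\]
Exactly $p$ directions are active at each point. A \emph{domino} in direction $i$ is a pair $\{c,c+e_i\}$ such that $c_i$ is even and $i$ is active at $c$. In that case $i$ is also active at $c+e_i$. Thus each point lies in one domino for each active direction, and in no others. There are $p|\Lambda|/2$ dominoes.

Each row of $\Lambda$ in direction $i$ contains exactly $2p\ge2$ dominoes in that direction. Number them $j=1,\dots,2p$ in increasing order. Orient the first in the direction $e_i$ and all the others in the direction $-e_i$. If $i$ is inactive at $c$, then $c$ lies ahead of the first or the second domino in its row. That is,
\begin{equation}\label{eq:ahead}
c=c'+a(c''-c'),\qquad 2\le a<4D,
\end{equation}
for some oriented domino $(c',c'')$ in direction $i$ and some integer $a$.

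\emph{Robots.} Choose $u_1,\dots,u_D,w\in\R^d$ whose coordinates are algebraically independent over $\Q$. Let $\pi\colon\R^D\to\R^d$ be the linear map with $\pi(e_i)=u_i$. For $(c,k)\in\Lambda\times\Z$, the \emph{event} $(c,k)$ is the point $(\pi(c)+kw,\,k)\in\R^d\times\R$.

Fix a positive integer $T$. For each oriented domino $(c',c'')$, with number $j$ in its row, and for each $k\in\{1,\dots,T\}$, take the robot whose world line passes through the events $(c',k)$ and $(c'',k+j)$. We call these two its \emph{own} events. If the domino has direction $i$, the velocity of the robot is $w+\lambda u_i$, where $\lambda=1$ for $j=1$ and $\lambda=-1/j$ for $j\ge2$.

These world lines are distinct. Indeed, the velocity determines $i$ and $j$. Since $\pi$ is injective on $\Q^D$, the world line then determines the row, hence the domino, and finally $k$.

Call an event $(c,k)$ \emph{usable} if $8pD<k\le T$. For the second assertion, put an obstacle at the spatial position of each usable event. These positions are distinct, and no robot is stationary, so all the world lines remain distinct.

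\emph{Collisions.} Let $(c,k)$ be a usable event. For each of the $p$ active directions, exactly one robot in that direction has $(c,k)$ as an own event. For each of the two inactive directions, \eqref{eq:ahead} provides a robot in that direction which passes through $(c,k)$ and whose own events occur at the earlier times $k-aj\ge1$ and $k-(a-1)j$. Call these two robots the \emph{anchors} of the event.

Together with the obstacle, if there is one, we have selected $d+1$ bodies at $(c,k)$. Their velocities are vectors $w+\lambda_iu_i$, one for each direction $i$, with each $\lambda_i$ a nonzero rational number, together with $0$ if there is an obstacle. By the choice of $w$ and the $u_i$, these velocities are affinely independent. Arrange the bodies in a chain with the anchors at its two ends, and select the $d$ collisions between consecutive bodies.

As coordinates for a robot, use the values of $\xi$ at its own events, and assign each coordinate to the corresponding event. Assign the displacement of an obstacle to its event. The collisions selected at $(c,k)$ involve only the coordinates assigned to $(c,k)$ and, through the anchors, coordinates assigned to earlier events. By Lemma \ref{lem:chain}, the diagonal block at $(c,k)$ is an isomorphism. So the selected collisions are independent.

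We have used $pT|\Lambda|/2$ robots and, in the second case, at most $T|\Lambda|$ obstacles. We have obtained at least $d(T-8pD)|\Lambda|$ independent collisions. Take the largest $T$ with $T|\Lambda|\le 2n/p$, subject in the second case also to $T|\Lambda|\le m$, and apply (O1). If there is no such $T\ge1$, the assertion is trivial.
\end{proof}

\section{Efficient collision-free motion in Euclidean space}\label{sec:main}

We can now state the main theorem in full.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $m\ge0$.
\begin{enumerate}
\item[(a)] If $n\ge6$ and $m\le(n-8)^2/16$, then
\[
4n+2m-15\le\etc_2(n,m)\le4n+2m-2 .
\]
\item[(b)] For all $n$ and $m$,
\[
0\le\etc_2(n,m)-m-\min\bigl\{m,\tbinom n2\bigr\}\le4n .
\]
\item[(c)] For each $d\ge3$ there is a constant $C_d$ such that, for all $n$ and $m$,
\[
0\le\min\Bigl\{\frac{d}{d-1}(2n+m),\ \frac{2(d-1)}{d-2}\,n+m\Bigr\}-\etc_d(n,m)\le C_d .
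\]
\end{enumerate}
\end{theorem}

We first prove the lower bounds for $\etc$. By Proposition \ref{prop:lower}, it suffices to bound $N_d(n,m)$. For (a) and (b), this is Proposition \ref{prop:plane}.

For (c), suppose first that $m\le2n/(d-2)$, and put $n_1=\lceil(d-2)m/2\rceil\le n$. By (O1) and Proposition \ref{prop:space},
\[
N_d(n,m)\ge dm+\frac{2d}{d-1}(n-n_1)-O(1)=\frac d{d-1}(2n+m)-O(1).
\]
If instead $m>2n/(d-2)$, put $m_1=\lceil2n/(d-2)\rceil\le m$. By (O2) and Proposition \ref{prop:space},
\[
N_d(n,m)\ge\frac{2dn}{d-2}+(m-m_1)-O(1)=\frac{2(d-1)}{d-2}\,n+m-O(1).
\]

We turn to the upper bounds. Fix a small number $\theta>0$. For a task $\tau$, let $\operatorname{sep}(\tau)$ be the least distance between two bodies at the start or at the finish, and put
\[
s=s(\tau)=\min\{\theta|x-y|,\ \operatorname{sep}(\tau)/2\}.
\]
For $v\in(\R^d)^n$ with $|v|<1$, let $\gamma^v_\tau$ be the piecewise linear path
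\begin{equation}\label{eq:rule}
x\ \longrightarrow\ x+sv\ \longrightarrow\ y+sv\ \longrightarrow\ y,
\end{equation}
whose three stages take times $\theta$, $1-2\theta$ and $\theta$. Its energy is at most $\bigl(2\theta+(1-2\theta)^{-1}\bigr)|x-y|^2$. Given $\eps$, we choose $\theta$ so that this is at most $(1+\eps)|x-y|^2$.

No two bodies meet in the first or the last stage, because in these stages each robot moves by less than $\operatorname{sep}(\tau)/2$. If $x=y$, the path is constant and is a motion. The set $U^v$ of tasks for which $\gamma_\tau^v$ is a motion is open, and it carries an $\eps$-efficient rule. Call $v$ \emph{bad} for $\tau$ if $\tau\notin U^v$. In that case $s>0$, and after dividing all positions by $s$ the middle stage runs from $x+v$ to $y+v$.

The first upper bound is a counterpart of Schwarz's bound by dimension and connectivity \cite{Sch}. We use the basic dimension theory of semialgebraic sets \cite[Sec.~2.8]{BCR}.

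\begin{prop}\label{prop:upper1}
For all $d\ge2$, we have $\etc_d(n,m)\le\frac d{d-1}(2n+m-1)$.
\end{prop}

\begin{proof}
Modulo translations, the rescaled tasks lie in a Euclidean space of dimension $M=d(2n+m-1)$. Fix one of them, and put $v_j=0$ when $j$ is an obstacle. If $v$ is bad, then for some robot $i$ and some other body $j$, the vector $v_i-v_j$ lies on a segment determined by the task. So the bad $v$ lie in a set of codimension at least $d-1$.

The semialgebraic set of tuples $(\tau,v^0,\dots,v^k)$ in which every $v^l$ is bad for the rescaled task $\tau$ therefore has dimension at most
\[
M+(k+1)dn-(k+1)(d-1).
\]
For $k=\lfloor M/(d-1)\rfloor$, this is less than $(k+1)dn$. So a generic tuple $(v^0,\dots,v^k)$ does not lie in the projection of this set. For such a tuple, the sets $U^{v^0},\dots,U^{v^k}$ cover $\cT$.
\end{proof}

This proves (a). The remaining upper bounds concern the case of many obstacles, and here the plane and the higher dimensions need different arguments.

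\subsection*{The plane}
Part (b) follows from Proposition \ref{prop:upper1} together with the next result.

\begin{prop}
We have $\etc_2(n,m)\le4n+m+\binom n2$.
\end{prop}

\begin{proof}
Identify $\R^2$ with $\C$, and let $C(\tau)$ be the set of all collisions of $\tau$. We first construct an efficient rule on any set on which $C(\tau)$ is locally constant.

For a pair $e=(i,j)$ of bodies, let $\zeta_e\in\C\cup\{\infty\}$ be the root of
\[
(1-\zeta)(x_i-x_j)+\zeta(y_i-y_j).
\]
It depends continuously on $\tau$ and is never $0$ or $1$. It lies in $(0,1)$ exactly when $e\in C(\tau)$. Let $\eta>0$ be the minimum of $\sqrt\eps$ and of the distances from $[0,1]$ to the points $\zeta_e$ with $e\notin C(\tau)$. The curve $\zeta(t)=t+\sqrt{-1}\,\eta\,t(1-t)$ avoids every $\zeta_e$. Hence $x+\zeta(t)(y-x)$ is a motion, and its energy is $(1+\eta^2/3)|x-y|^2$. This is the required rule.

Next, choose a finite semialgebraic stratification of the space $\R^{4n}$ of pairs $(x,y)$ in which the frontier of each stratum is a union of strata of lower dimension \cite[Sec.~9.1]{BCR}. We require three things to be constant on each stratum: the set of collisions between robots, the set of robots that move, and the set of pairs of moving robots that travel along the same line.

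The \emph{type} of a task is the pair $(S,C(\tau))$, where $S$ is the stratum containing $(x,y)$. Write $(S,C)\to(S',C')$ if these types differ and some task of type $(S',C')$ is a limit of tasks of type $(S,C)$. Then $S'\subset\overline S$ and $C\subset C'$. We claim that any chain of such arrows has at most $4n+m+\binom n2$ steps.

The stratum changes in at most $4n$ steps. In any other step, some obstacle $o$ acquires a new collision with a robot $j$. There are at most $m$ steps in which $o$ had no collision before. In each remaining step, $o$ already collided with some robot $i$.

In such a step, the robots $i$ and $j$ travel along different lines on $S=S'$. Otherwise $o$ would lie on the line of $j$ in all the approximating tasks. In the limit it is an interior point of the path of $j$, so it would already lie on that path shortly before the limit.

The pair $\{i,j\}$ cannot occur again in this way at a later step, with an obstacle $o'$. If it did, then after that later step the two robots would travel along different lines and would both pass through $o$ and $o'$. This forces $o=o'$, and then the collision acquired would not be new. So there are at most $\binom n2$ remaining steps, which proves the claim.

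Let $h(\tau)$ be the length of the longest chain ending at the type of $\tau$. There are finitely many types, and $h$ increases strictly along arrows. So $h$ is upper semicontinuous, its level sets are locally closed, and the type is locally constant on each of them. Each level set thus carries an $\eps$-efficient rule.
\end{proof}

\subsection*{Higher dimensions}
For $d\ge3$, the paths of the robots can be made disjoint, regardless of timing. Together with Proposition \ref{prop:upper1}, the following completes the proof of (c).

\begin{prop}
For $d\ge3$, we have $\etc_d(n,m)\le\frac{2(d-1)}{d-2}\,n+m$.
\end{prop}

\begin{proof}
We again use the paths \eqref{eq:rule}. Suppose that $v^0,\dots,v^k$ are all bad for some rescaled task. Choose lines $L_i\subset\R^d$ containing $x_i$ and $y_i$. In the middle stage of the $l$-th path, robot $i$ stays on the line $L_i+v_i^l$. So for each $l$, either two of these $n$ lines meet, or one of them contains an obstacle.

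In the second case, choose such an obstacle. For each obstacle, discard the least index $l$ for which it was chosen. At least $k+1-m$ indices remain. For each remaining $l$, some line $L_i+v^l_i$ meets a line $L_{i'}+v_{i'}^{l'}$, where either $l'<l$, or $l'=l$ and $i'\ne i$. That is, $v_i^l-v_{i'}^{l'}$ lies in $L_{i'}-L_i$, which is an affine subspace of dimension at most $2$. Given the lines $L_i$ and the vectors $v^{l'}$ with $l'<l$, this confines $v^l$ to a set of codimension at least $d-2$.

These conditions no longer mention the obstacles or the timing, and the lines $L_1,\dots,L_n$ depend on $2(d-1)n$ parameters. The tuples $(v^0,\dots,v^k)$ that are all bad for some task therefore lie in a semialgebraic set of dimension at most
\[
2(d-1)n+(k+1)dn-(k+1-m)(d-2).
\]
For $k=m+\lfloor2(d-1)n/(d-2)\rfloor$, this is less than $(k+1)dn$. A generic tuple then gives a cover of $\cT$ by $k+1$ sets $U^{v^l}$.
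\end{proof}

This proves Theorem \ref{thm:main}.

Recall from \cite{RM} that the geodesic complexity $\gc(Y)$ of a geodesic space $Y$ is the least $k$ such that $Y\times Y$ can be partitioned into $k+1$ locally compact sets, on each of which a shortest path of constant speed can be chosen continuously. Let $Y_d(n)\subset(\R^d)^n$ be the space of configurations of $n$ unit balls with disjoint interiors, with the induced length metric. It is homotopy equivalent to $\Conf(\R^d,n)$, so for $n\ge2$ its topological complexity is $2n-3$ or $2n-2$.

\begin{cor}\label{cor:gc}
For $n\ge6$, we have $\gc(Y_2(n))\ge4n-15$. For $d\ge3$, we have $\gc(Y_d(n))\ge\frac{2d}{d-1}n-O(1)$. In particular, $\gc(Y_2(n))-\tc(Y_2(n))\ge2n-12$, which is positive for $n\ge7$.
\end{cor}

\begin{proof}
By rescaling, we may take the common radius of the balls to be as small as we like. Take a family \eqref{eq:family} with $|C|=N_d(n,0)$, and take $\eps$ as in Proposition \ref{prop:lower}. The open sets $U^v$ cover the compact set $\tau(X)$. So every task in $\tau(X)$ has an $\eps$-efficient motion in which the distances between robots are bounded below by a positive constant independent of the task.

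For a sufficiently small radius, these are motions of balls. A shortest path of constant speed minimizes energy, so it is $\eps$-efficient as well. A geodesic planner therefore restricts to efficient rules on locally closed sets covering $\tau(X)$. Proposition \ref{prop:lower} gives $\gc(Y_d(n))\ge N_d(n,0)$, and Propositions \ref{prop:plane} and \ref{prop:space} finish the proof.
\end{proof}

\section{Motion in the plane with a fixed tolerance}\label{sec:fixed}

In Proposition \ref{prop:lower}, the tolerance $\eps$ depends on the task, and hence on $n$ and $m$. We now remove this dependence in the plane.

\begin{theorem}\label{thm:fixed}
\begin{enumerate}
\item[(a)] For all $\delta>0$ and $K\ge0$, there is $\eps>0$ such that
\[
\tc_2^\eps(n,m)\ge(1-\delta)(4n+2m)
\]
for all sufficiently large $n$ and all $m\le Kn$.
\item[(b)] If $\eps>1$, then $\tc_2^\eps(n,0)\le2n-2$ for all $n$.
\end{enumerate}
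\end{theorem}

For (a), we put many copies of one task side by side. The planner can now afford to make the wrong decision at a small proportion of the collisions, and it can choose which ones. We deal with this by means of Kashin's theorem \cite{Ka}, see also \cite[Ch.~6]{Pi}: for every $\alpha\in(0,1)$ there is $c\in(0,1]$ such that every $\R^N$ contains a subspace $W$ with
\begin{equation}\label{eq:kashin}
\dim W\ge(1-\alpha)N\qquad\text{and}\qquad\|w\|_1\ge c\sqrt N\,\|w\|_2\ \text{ for all } w\in W .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
(a) We may assume that $\delta<1$. Put $\alpha=\delta/3$, and let $c$ be as in \eqref{eq:kashin}. Fix $n_0\ge6$ so large that $Kn_0\le(n_0-8)^2/16$ and $17/n_0\le4\alpha$. Given $n$ and $m\le Kn$, put
\[
m_0=\lfloor n_0m/n\rfloor,\qquad G=\lfloor n/n_0\rfloor,\qquad N_0=4n_0+2m_0-15,\qquad N=GN_0 .
\]
Then $Gn_0\le n$ and $Gm_0\le m$. Moreover,
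\begin{equation}\label{eq:Nlarge}
N\ge(1-n_0/n)(1-\alpha)(4n+2m).
\end{equation}

By Proposition \ref{prop:plane}, there is a family \eqref{eq:family} with $n_0$ robots, $m_0$ obstacles and $|C|=N_0$. We fix one such family for each of the finitely many possible values of $m_0$, and rescale the parameters so that each $D_e$ is $[-1,1]$. Let $M$ be an upper bound for $|x-y|^2$ on all of these families.

For a motion solving $\tau(f)$, let $\nu_e\in\{\pm1\}$ be the sign of the total change of argument of the relative position of the pair $e$. This change is never zero, because the initial and terminal relative positions lie on opposite sides of the line $H_e$. So $\nu_e$ is a locally constant function of $f$ and the motion.

Orient $H_e$ so that, when $f_e\ne0$, the change of argument along the path \eqref{eq:Z} has the sign of $f_e$. By compactness, there is $\rho>0$ such that
\begin{equation}\label{eq:honest}
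|f_e|\ge c/8\ \text{ and }\ \|\gamma-\ell_{\tau(f)}\|_\infty<\rho\quad\Longrightarrow\quad\nu_e=\sign f_e .
\end{equation}
Put $\eps=c^2\rho^2/(64M)$. This does not depend on $n$ or $m$.

Place $G$ copies of the family far apart, with independent parameters. Let all remaining bodies be far away, with equal initial and terminal positions. This gives a family of tasks indexed by $f\in[-1,1]^N$, and each motion has a sign vector $\nu\in\{\pm1\}^N$.

Let $\Delta_g$ be the uniform distance of the robots of the $g$-th copy from their straight path. By \eqref{eq:dev}, an $\eps$-efficient motion satisfies the open condition
\[
\sum_g\Delta_g^2<\eps MG .
\]
Under this condition, at most $c^2G/64$ copies have $\Delta_g\ge\rho$. These copies account for at most $c^2N/64$ of the coordinates.

Let $W$ be as in \eqref{eq:kashin}, and let $\Sigma\subset W$ be the sphere of radius $\sqrt N$. To $w\in\Sigma$, assign the task whose parameters $f_e$ are obtained by truncating the coordinates $w_e$ to $[-1,1]$. Suppose that $\tc_2^\eps(n,m)\le k$. By Proposition \ref{prop:extend}, we obtain an open cover $U_0,\dots,U_k$ of $\Sigma$, with continuous families of motions satisfying the open condition above. These give locally constant maps $\nu^l\colon U_l\to\{\pm1\}^N$.

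By \eqref{eq:honest}, $\nu^l_e(w)$ can differ from the sign of $w_e$ only if $|w_e|<c/8$, or if $e$ belongs to an exceptional set of at most $c^2N/64$ coordinates. By the Cauchy--Schwarz inequality, the sum of $|w_e|$ over the exceptional set is at most $cN/8$. Hence
\[
\langle\nu^l(w),w\rangle\ge\|w\|_1-2\cdot\frac{cN}8-2\cdot\frac{cN}8\ge\frac{cN}2>0 .
\]

Let $\{\phi_l\}$ be a partition of unity subordinate to the cover, and let $\psi(w)$ be the orthogonal projection of $\sum_l\phi_l(w)\nu^l(w)$ to $W$. Then $\langle\psi(w),w\rangle>0$ for all $w\in\Sigma$. So the normalization of $\psi$ is a self-map of $\Sigma$ homotopic to the identity, and it is therefore surjective. On the other hand, its image lies in a finite union of subspaces, each spanned by the projections of $k+1$ sign vectors. Thus
\[
k+1\ge\dim W\ge(1-\alpha)N .
\]
Since $(1-\alpha)^2>1-\delta$, the assertion follows from \eqref{eq:Nlarge} for large $n$.

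(b) Replace the middle stage of \eqref{eq:rule} by two stages, each of duration $\frac12-\theta$. In the first, all robots move horizontally, and in the second they move vertically. The energy is at most $\bigl(2\theta+2(1-2\theta)^{-1}\bigr)|x-y|^2$, so the path is $\eps$-efficient for small $\theta$.

After rescaling, robots $i$ and $j$ can meet only if $x_i+v_i$ and $x_j+v_j$ have the same second coordinate, or if $y_i+v_i$ and $y_j+v_j$ have the same first coordinate. Each of these is a condition of codimension one on $v$. The conditions depend only on the differences of the second coordinates of the $x_i$ and of the first coordinates of the $y_i$, that is, on $2n-2$ parameters. As in Proposition \ref{prop:upper1}, a generic choice of $2n-1$ vectors $v$ gives a cover of $\cT$.
\end{proof}

\section*{Appendix}

We prove Proposition \ref{prop:extend}. Let $V$ be the Banach space of continuous paths in $(\R^d)^n$ that vanish at $0$ and $1$. Let $\tau\mapsto\gamma_\tau$ be a rule on a locally closed set $A\subset\cT$, and choose an open set $U\subset\cT$ in which $A$ is closed.

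The map $A\to V$ given by $\tau\mapsto\gamma_\tau-\ell_\tau$ is continuous. By Dugundji's theorem \cite{Du}, a continuous map from a closed subset of a metric space to a Banach space extends continuously to the whole space. Let $g\colon U\to V$ be such an extension. Then $\ell_\tau+g(\tau)$ is a path from $x$ to $y$ which depends continuously on $\tau\in U$.

The condition that no two bodies meet is open in the pair (task, path). So the set of $\tau\in U$ for which this path is a motion, and also satisfies the given open condition, is an open neighborhood of $A$. \qed

\end{document}
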